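\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\pagestyle{plain}

\title{Optimal Parallel Bulk Operations\\ without Concurrent Writes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a randomized CREW PRAM can carry out $n$ arbitrary, possibly conflicting writes with $\Oh{n}$ expected work in $\Oh{\log n}$ expected time. Both bounds are optimal. Hence every CRCW algorithm can be run without concurrent writes, with logarithmic slowdown and only a constant factor more work. The best previous simulations with polylogarithmic slowdown lose a factor $\sqrt{\log n}$. We obtain the same optimal bounds for sorting $n$ integers of magnitude $n$, for semisorting and for random permutations, and we reduce the cost of unsorted bulk updates on search trees with integer keys. The main tool is a recursive use of Hellman's method for inverting functions.
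\end{abstract}

\section{Introduction}

Bulk operations let many processors share one data structure without locks: the updates are collected, and a single parallel algorithm applies all of them. For search trees this works very well. Akhremtsev and Sanders~\cite{AS} apply $k$ updates to a tree with $m\ge k$ keys in logarithmic time with $\Oh{k\log\frac mk}$ work. Their machine is the CREW PRAM, on which several processing elements (PEs) may read a cell in the same step, but no two may write to it. They need the batch in sorted order, and this order is what keeps the PEs out of each other's way. With an unsorted batch, an algorithm must first find out which updates go to the same place.

This difficulty is present even when the data structure is an array. A sequential machine performs $n$ assignments with linear work, and so does a CRCW PRAM, whose memory resolves write conflicts. A CREW PRAM usually sorts the assignments by address. In polylogarithmic time, the best bound we know of for this is $\Oh{n\sqrt{\log n}}$ work, even for randomized algorithms and an array of length $n$~\cite{AH,HS}. The bound dates from the 1990s. Accordingly, the known algorithms with linear work and polylogarithmic time for bucket sorting and semisorting rely on concurrent writes or atomic instructions. So it has been unclear whether avoiding write conflicts has an inherent price in work.

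Our main result is that it has none. One step of a CRCW PRAM with $n$ PEs can be simulated on a CREW PRAM with $\lceil n/\log n\rceil$ PEs in $\Oh{\log n}$ expected time. The work is optimal, and no number of PEs gives a better time bound. Randomness affects only the running time and the order of ties: in every execution the output is correct and all writes are exclusive. The simulation rests on an algorithm that sorts $n$ integers smaller than $n$ within the same bounds. For integers of polynomial magnitude, we reduce the work of CREW sorting from $\Oh{n\sqrt{\log n}}$ to $\Oh{n\log\log n}$, which matches the CRCW bound~\cite{BDH}.

The idea is to let each cell search for its writer. We link the writers into short chains in such a way that every cell addressed by a chain can find the end of that chain by reading alone. A single write at the end of a chain then serves several cells. These writes form a smaller problem of the same kind, which we solve recursively.

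Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:invert} develops the chain recursion, which delivers each write with constant probability. Section~\ref{sec:route} deals with the undelivered writes without increasing time or work. We derive the sorting algorithm in Section~\ref{sec:sort}, the simulation in Section~\ref{sec:write}, and the consequences for search trees and sets in Section~\ref{sec:bulk}.

Our algorithms use both randomness and concurrent reads, so the deterministic and the EREW versions of the problem remain open. The linear-work sorting algorithm is not stable. The constant factors are large, and we make no claim about practical speed.

\subsection*{Related Work}

Parallel updates of search trees go back to Paul, Vishkin and Wagener~\cite{PVW}. For sorted batches, optimal comparison-based work is achieved in~\cite{AS,BFS}. Blelloch et al.~\cite{BFGS} combine it with logarithmic span under binary forking, and De Man and Dhulipala~\cite{DD} obtain optimal expected work and logarithmic depth for treaps.

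Simulating concurrent access by sorting is classical~\cite{Vishkin}. With Cole's merge sort~\cite{Cole}, one step costs $\Oh{\log n}$ time and $\Oh{n\log n}$ work. Kruskal, Rudolph and Snir~\cite{KRS} show that constant work overhead is possible if one accepts a slowdown of $n^{\varepsilon}$. Albers and Hagerup~\cite{AH} sort integers smaller than $n$ on a CREW PRAM with $\Oh{n\sqrt{\log n}}$ work in $\Oh{\log n\log\log n}$ time. Han and Shen~\cite{HS} reach the same work in $\Oh{\log n}$ time on an EREW PRAM. Both papers obtain linear work only by assuming words of $\Omega(\log^2 n)$ bits.

With concurrent writes, Rajasekaran and Reif~\cite{RR} sort integers smaller than $n\log^{\Oh{1}}n$ with linear work in logarithmic time. We match their bounds without concurrent writes, and we reuse their sampling step. The linear-work semisorting algorithms of~\cite{GSSB,BFGS} let records compete for random cells. Ahmad et al.~\cite{ACD} remove test-and-set from such a step, but use concurrent writes in its place.

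Our chains come from Hellman's time--memory tradeoff~\cite{Hellman}. Using a different function at each position of a chain is due to Oechslin~\cite{Oechslin}, and the role of the collision probability was identified by Fiat and Naor~\cite{FN}. Non-adaptive function inversion has been related to circuit lower bounds and to network coding~\cite{CK,DKKS}. We have not seen the chains applied recursively, or used to remove write conflicts. We also use the two-phase routing of Valiant and Brebner~\cite{VB} and the range reduction of Kirkpatrick and Reisch~\cite{KR}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{0,\dots,n-1\}$, and $\log x$ stands for $\max(1,\log_2x)$. The machine is a CREW PRAM with words of $w\ge\log n$ bits and the usual instructions, including multiplication, division and shifts. A PE can draw a uniform random integer from a given range in constant time. A \emph{record} has a constant number of words. An event holds \emph{with high probability} (whp) if it fails with probability $n^{-\omega(1)}$, so we may take union bounds over polynomially many such events. We assume that $n$ exceeds a suitable constant.

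\paragraph{Scheduling}
In the routines of Sections~\ref{sec:invert} and~\ref{sec:route}, the number of operations in each step depends only on the size parameters, and a PE can determine an operation from its index. Such a routine with work $W$ and time $T$ runs in time $\Oh{W/p+T}$ on $p$ PEs. This also applies to many copies of a routine executed side by side.

\paragraph{Prefix Sums and Comparison Sorting}
Prefix sums of $N$ values, also segmented ones, take $\Oh{N}$ work and $\Oh{\log N}$ time~\cite{JaJa}. We use them to \emph{compact} the nonempty slots of an array. Cole's algorithm~\cite{Cole} sorts $N$ records in $\Oh{\log N}$ time on $N$ PEs. In a sorted array, the first record of each run of equal keys knows that it is first, so it can write to a cell indexed by its key without conflict.

\paragraph{Sorting Short Keys}
Suppose that $N\ge\sqrt{\log n}$ records have keys below $\log^c n$, where $c$ is a constant. They can be sorted stably with $\Oh{N}$ work in $\Oh{\sqrt{\log n}+\log N}$ time by a constant number of passes of radix sort with base $\lceil\sqrt{\log n}\rceil$. In a pass, each PE counts the digits in a block of $\lceil\sqrt{\log n}\rceil$ records. One prefix sum over the $\Oh{N}$ counters then gives every record its position.

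\paragraph{Tail Bounds}
Let $X$ be a sum of independent indicator variables. The Chernoff bounds state that
\begin{align*}
\Pr[X\ge(1+\delta)U]&\le e^{-\delta^2U/3} &&(U\ge\E X,\ 0<\delta\le1),\\
\Pr[X\le \E X/2]&\le e^{-\E X/8}.
\end{align*}
If $\E X\le1$, a union bound over sets of $\gamma$ indicators gives $\Pr[X\ge\gamma]\le1/\gamma!$. Now let $Z$ be a function of $K$ independent variables, each of which can change it by at most $\gamma$. McDiarmid's inequality~\cite{McD} states that
\[
\Pr[Z\ge\E Z+\Delta]\le e^{-2\Delta^2/(K\gamma^2)}.
\]

\section{Partial Inversion}\label{sec:invert}

An \emph{instance of size $N$} is a function $f\colon[N]\to[8N]$, given as an array, where $N$ is a power of two. We think of $x$ as a PE that wants to write its name to cell $f(x)$. A \emph{partial inverse} is an array $A$ of $8N$ cells such that, for every $y$, either $A[y]=\bot$ or $f(A[y])=y$.

An element $x$ is \emph{isolated} if no other element has the value $f(x)$. The instance is \emph{tame} if there are at most $N$ ordered pairs $x\ne x'$ with $f(x)=f(x')$.

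\begin{theorem}\label{thm:invert}
We can compute a partial inverse $A$ of any instance $f$ of size $N$ with $\Oh{N}$ work in $\Oh{\log N}$ time. If $f$ is tame, then each isolated element $x$ satisfies $A[f(x)]=x$ with probability at least $1/2$.
\end{theorem}

We describe a recursive procedure $\texttt{Invert}(f,h)$. If $h=0$ or $N<128$, it sorts the pairs $(f(x),x)$ with Cole's algorithm and lets the first pair of each run write to $A$. Otherwise it builds $64$ independent \emph{tables} in parallel and then searches them.

\paragraph{Building a Table}
Let $M=N/128$. We fill eight arrays with independent uniform random values, which define functions
\[
g_1,\dots,g_7\colon[8N]\to[N],\qquad g_8\colon[8N]\to[8M].
\]
For each $j\in[M]$, one PE draws a uniform random start $x_{j,1}\in[N]$. It then computes and stores \emph{chain} $j$:
\begin{align*}
y_{j,c}&=f(x_{j,c}) &&(1\le c\le 8),\\
x_{j,c+1}&=g_c(y_{j,c}) &&(1\le c\le 7),\\
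f'(j)&=g_8(y_{j,8}).
\end{align*}
The endpoints form an instance $f'\colon[M]\to[8M]$ of size $M$. We compute $A'=\texttt{Invert}(f',h-1)$.

\paragraph{Searching the Tables}
One PE is responsible for each cell $y\in[8N]$. For every table and every $c\in\{1,\dots,8\}$, it assumes that $y$ occurs at position $c$ of a chain and computes where that chain would end. That is, it applies $g_c,f,g_{c+1},\dots,f,g_8$ to $y$ and obtains some $z\in[8M]$. If $j=A'[z]$ is not $\bot$ and $y_{j,c}=y$, then the PE has found the preimage $x_{j,c}$. It stores the first preimage it finds in $A[y]$, or $\bot$ if it finds none.

The result is always a partial inverse. Outside the base case, each cell is written only by the PE responsible for it.

\begin{lemma}\label{lem:table}
Let $f$ be tame and let $x$ be isolated. Consider one table. With probability at least $15/512$, the instance $f'$ is tame and some chain $j$ that contains $x$ is an isolated element of $f'$.
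\end{lemma}

\begin{proof}
We reveal the random choices in the order starts, $g_1,\dots,g_8$. Let $X_{j,c}$ be the event $x_{j,c}=x$. The value $x_{j,c}$ is read from a single random entry, namely start $j$ or $g_{c-1}(y_{j,c-1})$. It is uniform whatever was revealed in the earlier stages. Hence
\begin{equation}\label{eq:pairs}
\Pr[X_{j,c}]=\frac1N,\qquad \Pr[X_{j,c}\cap X_{j',c'}]=\frac1{N^2}
\end{equation}
for all $j,j'$ and $c<c'$. Moreover, conditioning on $X_{j,c}$ leaves the distribution of the earlier stages unchanged. It sets that single entry to $x$ and leaves all other entries of this stage and the later stages independent and uniform.

Condition on $X_{j,c}$ and consider two chains $i\ne i'$. We say that they \emph{meet} at position $e$ if $y_{i,e}=y_{i',e}$. If they have not met before position $e$, then $x_{i,e}$ and $x_{i',e}$ are read from two different entries. If both entries are uniform, the chains meet at $e$ with probability at most $(N+N)/N^2=2/N$, because $f$ is tame. If one entry is the one set to $x$, they meet with probability $1/N$, because $x$ is isolated. Chains that never meet have the same endpoint with probability $1/(8M)$. Therefore
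\[
\Pr[f'(i)=f'(i')\mid X_{j,c}]\le 8\cdot\frac2N+\frac1{8M}=\frac1{4M}.
\]
By a union bound, $j$ fails to be isolated in $f'$ with conditional probability at most $1/4$. The expected number of colliding ordered pairs of $f'$ is at most $M/4$. By Markov's inequality, $f'$ fails to be tame with conditional probability at most $1/4$.

Let $E_{j,c}$ be the event that $X_{j,c}$ holds, $j$ is isolated in $f'$, and $f'$ is tame. We have shown that $\Pr[E_{j,c}]\ge1/(2N)$. For $j\ne j'$, the events $E_{j,c}$ and $E_{j',c}$ are disjoint, since two chains with $x$ at the same position have the same endpoint. There are $28M^2$ unordered pairs of events with different positions, and \eqref{eq:pairs} bounds their intersections. By inclusion and exclusion,
\[
\Pr\Bigl[\bigcup_{j,c}E_{j,c}\Bigr]\ge\frac{8M}{2N}-\frac{28M^2}{N^2}\ge\frac1{32}-\frac1{512}.\qedhere
\]
\end{proof}

We now show by induction on $h$ that $\texttt{Invert}(f,h)$ has the success probability stated in Theorem~\ref{thm:invert}. The base case always succeeds. Otherwise, fix the chains of one table, suppose that the event of Lemma~\ref{lem:table} holds, and choose $j$ and $c$ accordingly, with $x_{j,c}=x$. The recursive call uses fresh randomness, so $A'[f'(j)]=j$ with probability at least $1/2$. In that case, the search from $y=f(x)$ at position $c$ follows chain $j$ to its end and finds $x$. Thus each table succeeds with probability at least $15/1024$, and all $64$ tables fail with probability at most $e^{-15/16}<1/2$. Since $x$ is the only preimage of $y$, any success gives $A[y]=x$.

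It remains to bound the cost. Apart from its recursive calls, a call outside the base case takes linear work and constant time. Its recursive calls run in parallel and have total size $64M=N/2$. We start with $h=\lceil\log\log N\rceil$. Then all levels above the base case take $\Oh{N}$ work and $\Oh{h}$ time. The base cases either have constant size or have total size at most $N/\log N$, so sorting them takes $\Oh{N}$ work and $\Oh{\log N}$ time. This proves Theorem~\ref{thm:invert}.

\section{Parallel Routing}\label{sec:route}

We could repeat partial inversion on the undelivered writes until few enough remain for Cole's algorithm. This would take about $\log\log n$ rounds of $\log n$ time each. To save the extra factor, we move the data through a virtual butterfly network, in which a failed attempt wastes only part of the journey.

Let $\lambda$ be the smallest power of two with $\lambda\ge\log^7n$, and let $L$ be an integer with $\lambda2^L=\Theta(n)$. The network has levels $0,\dots,L$. On each level there is one \emph{node} for each string of $L$ bits. A \emph{packet} is a record with a source and a destination, both strings of $L$ bits. On level $i$, its \emph{path} visits the node formed by the first $i$ bits of the destination and the last $L-i$ bits of the source. The \emph{congestion} is the largest number of paths through one node.

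Initially, each node of level $0$ holds its packets in an array of $\lambda$ slots. We want the same layout on level $L$. Whenever packets do not fit into an array, we discard the surplus and call it \emph{lost}.

\begin{theorem}\label{thm:route}
There is a routing algorithm that always takes $\Oh{\log n}$ time on $\Oh{n/\log n}$ PEs and uses $\Oh{n}$ space. Each packet is either lost or delivered exactly once to its destination. If the congestion is at most $\lambda$, then whp no packet is lost.
\end{theorem}

\subsection{A Single Hop}

A \emph{hop} tries to advance packets from level $i$ to level $i+\ell$, where $\ell\ge\sqrt{\log n}$. It has two integer parameters, $\mu$ and $D$, with $\log^6n\le\mu\le\lambda$ and $1\le D\le\sqrt{\log n}$. The participating packets are stored in $\mu$ slots per node of level $i$. Each of them is either \emph{moved} to its node on level $i+\ell$, which also has $\mu$ slots, or is \emph{stuck} and stays where it is.

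\begin{lemma}\label{lem:hop}
A hop can be implemented with $\Oh{D\mu2^L}$ work in $\Oh{\ell}$ time. Suppose that at most $\mu$ participating packets visit any one node of level $i+\ell$. Then no packet is lost, and for each fixed set $S$ of at most $\mu$ participating packets, whp at most $\mu/(2D)$ packets of $S$ are stuck.
\end{lemma}

\begin{proof}
Between the two levels, a path changes only the bits $i+1,\dots,i+\ell$. So the nodes fall into \emph{clusters}, each with $B=2^\ell$ nodes on either level, and no packet leaves its cluster. Within a cluster, we number the nodes of either level by $[B]$.

We perform $K=8D\mu$ independent \emph{trials} in parallel. In a trial, every node $u$ of level $i$ independently picks a uniform slot and a uniform tag $\tau\in[4]$. If the slot holds a packet bound for node $v$, we set $f(u)=v+\tau B$. If it is empty, we set $f(u)=4B+u$. This gives an instance of size $B$ for each cluster, and we apply Theorem~\ref{thm:invert} to it. The trial \emph{hits} the packet picked by $u$ if $A[f(u)]=u$. Node $u$ can check this by reading.

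A packet is moved if some trial hits it. To move it only once, node $u$ sorts its successful trials by slot number, which is a short key. It marks the first such trial for each slot as the \emph{winner}. Then each node $v$ of level $i+\ell$ inspects the cells $A[v+\tau B]$ for all $4K$ combinations of a tag and a trial. If a cell names a node $u$ and this trial is a winner at $u$, then $v$ copies the packet that $u$ picked. Finally, $v$ compacts the copies into its $\mu$ slots. Under the hypothesis of the lemma they fit. Altogether we spend $\Oh{K}$ work per node and $\Oh{\ell+\sqrt{\log n}+\log K}=\Oh{\ell}$ time.

Next, we bound the probability that one trial hits a given packet at node $u$. The packet is picked with probability $1/\mu$. Condition on this event. At most $\mu$ packets are bound for any one node, so for each $y\in[4B]$ we have
\[
\sum_{u'\ne u}\Pr[f(u')=y]\le\mu\cdot\frac1\mu\cdot\frac14=\frac14 .
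\]
Values outside $[4B]$ never collide. Hence $u$ fails to be isolated with probability at most $1/4$. The expected number of colliding ordered pairs is at most $(B-1)/4+2/4=(B+1)/4$, where the second term counts the pairs that contain $u$. Hence $f$ fails to be tame with probability at most $1/4$. By Theorem~\ref{thm:invert}, the trial hits the packet with overall probability at least $\frac1\mu\cdot\frac12\cdot\frac12$. The packet is therefore stuck with probability at most
\[
\Bigl(1-\frac1{4\mu}\Bigr)^{K}\le e^{-2D}\le\frac1{4D}.
\]

It remains to show concentration. Let $H_t$ be the set of packets of $S$ that trial $t$ hits, in all clusters together. The sets $H_1,\dots,H_K$ are independent. The number of packets of $S$ picked in one trial is a sum of independent indicators, one per node, with mean at most $1$. With $\gamma=\lceil\log n\rceil$, we get $\Pr[|H_t|>\gamma]\le1/\gamma!$.

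Let $H'_t=H_t$ if $|H_t|\le\gamma$, and $H'_t=\emptyset$ otherwise. Let $Z=|S\setminus\bigcup_tH'_t|$. Then $Z$ is an upper bound on the number of stuck packets in $S$, and it equals that number unless some $|H_t|$ exceeds $\gamma$. Hence
\[
\E Z\le\frac{\mu}{4D}+\frac{\mu K}{\gamma!}\le\frac{\mu}{4D}+1 .
\]
Each $H'_t$ changes $Z$ by at most $\gamma$. By McDiarmid's inequality, $Z\le\E Z+\gamma^2\sqrt K$ except with probability $e^{-2\gamma^2}$. The bounds on $\mu$ and $D$ give
\[
\frac{\gamma^2\sqrt K}{\mu/D}=\frac{\sqrt8\,\gamma^2D^{3/2}}{\sqrt\mu}=\Oh{\log^{-1/4}n}.
\]
Thus $Z\le\mu/(2D)$ whp.
\end{proof}

\subsection{Pipelining the Retries}

A packet is in \emph{class} $r$ if it has been stuck $r$ times. Higher classes contain fewer packets, so they can afford to travel in shorter hops. Let $\rho=\lceil\log\log n\rceil$. For $0\le r\le\rho$, let $\mu_r=\lambda/2^r$, and let $D_r$ be the smallest power of two with $D_r\ge(r+1)^2$. Note that $D_0=1$, that $D_r$ divides $D_{r+1}$, and that $\sum_r1/D_r<2$.

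For $r<\rho$ and $d\in[D_r]$, hop $(r,d)$ leads from level $\lfloor dL/D_r\rfloor$ to level $\lfloor(d+1)L/D_r\rfloor$. It has parameters $\mu_r$ and $D_r$. Since $L=\Theta(\log n)$, $D_r=\Oh{(\log\log n)^2}$ and $\mu_r\ge\lambda/\log n$, the length and the parameters lie in the ranges required above.

All packets start in hop $(0,0)$. Any other hop $(r,d)$ takes its packets from two places:
\begin{enumerate}
\item the packets moved by hop $(r,d-1)$, if $d>0$;
\item the packets stuck in hop $(r-1,d')$, if there is an integer $d'$ with $d'/D_{r-1}=d/D_r$.
\end{enumerate}
Both kinds are on the starting level of the hop, and each node compacts them into $\mu_r$ slots.

The packets stuck in a hop of class $\rho-1$ form class $\rho$. After the last hop, we compact them into one array of length $\mu_\rho2^L=\Oh{n/\log n}$ and sort them by destination with Cole's algorithm. Finally, each destination compacts the packets it has received from all classes. These steps scan arrays of total length $\Oh{n}$, so they take $\Oh{n}$ work and $\Oh{\log n}$ time.

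\begin{lemma}\label{lem:classes}
Suppose that the congestion is at most $\lambda$, and let $S_v$ be the set of packets whose path visits node $v$. Whp the following holds for all nodes $v$ and all $r\le\rho$: at most $\mu_r$ packets of $S_v$ ever enter class $r$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, the claim is the congestion bound. A class has no influence on the lower classes, so we may reveal the random choices class by class, and within a class hop by hop.

Assume the claim for class $r$. Then the packets of each hop of this class fit into their slots and satisfy the hypothesis of Lemma~\ref{lem:hop}. Fix a node $v$ and a hop, and let $S$ consist of the packets of $S_v$ that take part in the hop. This set has at most $\mu_r$ elements and is determined before the hop makes its random choices. By Lemma~\ref{lem:hop}, whp at most $\mu_r/(2D_r)$ of its packets are stuck. Summing over the $D_r$ hops, at most $\mu_r/2=\mu_{r+1}$ packets of $S_v$ enter class $r+1$. A union bound over all nodes and hops completes the proof.
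\end{proof}

If the conclusion of Lemma~\ref{lem:classes} holds, then no array of a hop overflows. Summing over the nodes of level $0$ shows that class $\rho$ has at most $\mu_\rho2^L$ packets. So no packet is lost.

\begin{lemma}\label{lem:schedule}
All hops can be executed in $\Oh{\log n}$ time on $\Oh{n/\log n}$ PEs.
\end{lemma}

\begin{proof}
We reserve $p_r=\lceil D_r^2\mu_r2^L/L\rceil$ PEs for class $r$. Since $\sum_rD_r^2/2^r$ converges, we have $\sum_rp_r=\Oh{n/\log n}$. By Lemma~\ref{lem:hop}, there is a constant $\kappa$ such that these PEs collect the input of a hop of class $r$ and execute the hop within $\kappa L/D_r$ steps. We may round $\kappa L$ up to a multiple of $D_\rho$. Hop $(r,d)$ starts at time
\[
\kappa L\Bigl(\frac d{D_r}+\sum_{s<r}\frac1{D_s}\Bigr).
\]
By then, hop $(r,d-1)$ has finished. So has hop $(r-1,d')$ with $d'/D_{r-1}=d/D_r$, because it started $\kappa L/D_{r-1}$ steps earlier. Every hop ends by time $3\kappa L$.
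\end{proof}

Each hop writes to its own arrays, whose size is proportional to its work. So the classes cause no write conflicts, and the total space is $\Oh{n}$. This proves Theorem~\ref{thm:route}.

\section{Sorting Small Integers}\label{sec:sort}

\begin{theorem}\label{thm:sort}
Let $c$ be a constant. A CREW PRAM with $\lceil n/\log n\rceil$ PEs can sort $n$ records with integer keys below $n\log^cn$ in $\Oh{n}$ space and $\Oh{\log n}$ time. The time bound holds whp and in expectation.
\end{theorem}

It suffices to handle keys in $[n]$. For the larger range, we first sort by the key modulo $n$, and then sort stably by the quotient, which is a short key.

Let $\sigma=\lceil\log n\rceil$ and $\beta=\lambda/32$, and choose $L$ with $3n\le\beta2^L<6n$. The algorithm has three phases. If the sample in the first phase is too large, or if a packet is lost in the second, we abandon the attempt and sort the input with Cole's algorithm in $\Oh{\log^2n}$ time. We detect lost packets by counting.

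\paragraph{Spreading the Keys}
Following~\cite{RR}, we sample each record independently with probability $1/\sigma$. Whp the sample has at most $2n/\sigma$ records. We sort it with Cole's algorithm and obtain, for each key $y$, the number $s_y$ of sampled records with that key. By prefix sums, we assign to the keys $y=0,1,\dots,n-1$ consecutive disjoint intervals $I_y\subseteq[3n]$ of length $1+\sigma s_y$.

Each record with key $y$ draws a uniform random \emph{position} $z\in I_y$. Sorting by position also sorts by key. The \emph{destination} of the record is $\lfloor z/\beta\rfloor\in[2^L]$.

\begin{lemma}\label{lem:load}
Whp every destination is chosen by at most $16\beta$ records.
\end{lemma}

\begin{proof}
For an interval $Y$ of keys, let $n_Y$ be the number of records with a key in $Y$, and let $s_Y=\sum_{y\in Y}s_y$. If $n_Y\ge\beta$, then $s_Y\ge n_Y/(2\sigma)$ except with probability $e^{-\beta/(8\sigma)}$. So whp all intervals $Y$ satisfy
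\begin{equation}\label{eq:sample}
n_Y\le2\sigma s_Y+\beta .
\end{equation}
Fix a sample with this property, and let $J$ be the set of $\beta$ positions that belong to one destination. The keys $y$ with $I_y\subseteq J$ form an interval $Y$ with $\sigma s_Y\le\beta$. By \eqref{eq:sample}, they contribute at most $3\beta$ records. At most two further intervals $I_y$ intersect $J$. Applying \eqref{eq:sample} to $\{y\}$, each of them contributes in expectation at most
\[
(2\sigma s_y+\beta)\cdot\min\Bigl(1,\frac{\beta}{1+\sigma s_y}\Bigr)\le3\beta
\]
records. The expected total is thus at most $9\beta$. The records choose independently, so the Chernoff bound gives the claim.
\end{proof}

\paragraph{Routing the Records}
We place the records at the nodes of level $0$, at most $\beta$ per node. As in~\cite{VB}, each record draws an independent uniform intermediate address of $L$ bits. We apply Theorem~\ref{thm:route} twice: first from the sources to the intermediate addresses, and then from these to the destinations.

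To bound the congestion, fix the destinations, assume the conclusion of Lemma~\ref{lem:load}, and consider a node on level $i$. In the first routing, only records from $2^i$ sources can visit this node, each with probability $2^{-i}$. In the second routing, only records for $2^{L-i}$ destinations can visit it, each with probability $2^{-(L-i)}$. In both cases, the number of visits is a sum of independent indicators with mean at most $16\beta$. Hence whp both routings have congestion at most $32\beta=\lambda$, and whp no record is lost.

\paragraph{Local Sorting}
Each destination sorts its $\lambda$ slots by the short key $z\bmod\beta$, with empty slots last. We then compact the concatenation of all these arrays, which has length $\lambda2^L=\Oh{n}$.

Each phase takes $\Oh{\log n}$ time on $\Oh{n/\log n}$ PEs, and a constant slowdown brings the number of PEs down to $\lceil n/\log n\rceil$. The attempt is abandoned with probability $n^{-\omega(1)}$. This proves Theorem~\ref{thm:sort}.

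\section{Concurrent Writes}\label{sec:write}

To \emph{semisort} records is to arrange them so that records with equal keys are adjacent. A CRCW PRAM is \emph{combining} if the records written to a cell in one step are combined by a fixed associative and commutative operation that takes constant time. This includes the common, arbitrary and priority rules. For priority, we take the minimum of the pairs (PE number, value).

\begin{theorem}\label{thm:write}
On a CREW PRAM with $p$ PEs, each of the following takes $\Oh{n/p+\log n}$ expected time and $\Oh{n}$ additional space:
\begin{enumerate}
\item semisorting $n$ records with keys of $\Oh{w}$ bits;
\item simulating one step of a combining CRCW PRAM with $n$ PEs and a memory of any size.
\end{enumerate}
\end{theorem}

Both problems require linear work. Both also allow us to compute the OR of $n$ bits: for semisorting, check whether the first and the last key of the output are zero. Computing the OR takes $\Omega(\log n)$ time on a CREW PRAM with any number of PEs~\cite{CDR}, even with randomization and bounded error~\cite{DKR}. So the bounds of Theorem~\ref{thm:write} are optimal for every $p$.

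It suffices to prove the theorem for $p=\lceil n/\log n\rceil$, since fewer PEs can simulate this many with proportional slowdown.

\paragraph{Semisorting}
Let $R$ be the smallest power of two with $R\ge n\log n$. We hash the keys to $[R]$ with a random multiply-shift function. It can be drawn and evaluated in constant time, and two distinct keys collide with probability at most $2/R$~\cite{DHKP}. We sort the records by hash value using Theorem~\ref{thm:sort}.

Call a run of equal hash values \emph{mixed} if it contains two distinct keys. We find the mixed runs by comparing neighbors and taking segmented prefix sums. We move their records to the end of the array and sort them by key with Cole's algorithm. All records with the same key lie in the same run, so the result is semisorted.

A given record lies in a mixed run with probability at most $2n/R\le2/\log n$. The number $X$ of such records therefore satisfies $\E X\le2p$. Sorting them takes $\Oh{(1+X/p)\log n}$ time, which is $\Oh{\log n}$ in expectation.

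\paragraph{Simulating a Step}
Each PE performs the reads and local computations of $\Oh{\log n}$ simulated PEs and produces one record for each write. We semisort these records by address and combine each run by a segmented prefix sum. The last record of each run then writes the result. These addresses are distinct, so the writes are exclusive. This proves Theorem~\ref{thm:write}.

Consequently, a CRCW algorithm that runs for $T$ steps on $n$ PEs runs on a CREW PRAM with $\lceil n/\log n\rceil$ PEs in $\Oh{T\log n}$ expected time. The product of time and number of PEs grows by only a constant factor. In particular, the problems that randomized algorithms solve in polylogarithmic time with optimal work are the same in both models.

The result also carries over to fork-join programs. A CREW step can be executed as one parallel loop for the reads, followed by one for the writes. Theorems~\ref{thm:sort} and~\ref{thm:write} thus give programs without data races or atomic instructions that have $\Oh{n}$ expected work and $\Oh{\log^2n}$ expected span under binary forking.

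\section{Bulk Updates and Set Operations}\label{sec:bulk}

We now return to search trees and drop the assumption that the batch is sorted.

\begin{theorem}\label{thm:bulk}
Consider an $(a,b)$-tree with $m$ integer keys of $q=\Oh{w}$ bits, and an unsorted sequence of $k\le m$ insertions and deletions. A CREW PRAM with $p\le k$ PEs can apply the updates, with the same result as applying them in the given order, in expected time
\[
\mathcal{O}\Bigl(\frac kp\Bigl(\log\frac mk+\log q\Bigr)+\log k\log q+\log m\Bigr).
\]
\end{theorem}

For keys of $\Oh{\log m}$ bits, the work is $\Oh{k\log\frac mk+k\log\log m}$. This equals the bound for sorted batches whenever $m/k\ge\log^\varepsilon m$ for a constant $\varepsilon>0$. Sorting the batch with the algorithms of~\cite{AH,HS} would add $\Oh{k\sqrt{\log k}}$ work instead.

\begin{lemma}\label{lem:long}
Let $\log n\le q=\Oh{w}$. A CREW PRAM with $\lceil n/\log n\rceil$ PEs can sort $n$ keys of $q$ bits stably in $\Oh{\log n\log q}$ expected time.
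\end{lemma}

\begin{proof}
We use the range reduction of~\cite{KR}. Append to each key its index, so that the keys are distinct, and pad their length to a power of two. We solve a more general problem: each of $n$ records has a label and a key, records with equal labels have distinct keys, and each record is to learn its rank among the records with its label. Initially all labels are equal. For keys of one bit, we semisort by label and compare neighbors.

For longer keys, we semisort by the pair (label, upper half of the key) and call the resulting runs \emph{groups}. In each group, the record with the smallest lower half is the \emph{leader}. A leader keeps its label and takes the upper half as its new key. Every other record takes the lower half as its new key, and takes as its new label the recursion depth paired with the index of its leader. We again have $n$ records, with keys of half the length, and we recurse.

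The recursion yields the rank of each group within its label and the rank of each non-leader within its group. We semisort the leaders by label. Each leader writes the size of its group at the start of its run plus its rank, and these cells are distinct. A segmented prefix sum gives the number of records in earlier groups with the same label. A leader takes this number as its rank, and any other record adds one plus its recursive rank.

There are $\Oh{\log q}$ levels, and by Theorem~\ref{thm:write} each takes $\Oh{\log n}$ expected time.
\end{proof}

To prove Theorem~\ref{thm:bulk}, we sort the updates stably by Lemma~\ref{lem:long} and keep only the last update for each key. Akhremtsev and Sanders~\cite{AS} apply a sorted batch of at most $k$ updates in time $\Oh{\frac kp\log\frac mk+\log p+\log m}$ on a CREW PRAM. Adding the two bounds gives the claim.

\paragraph{Long Keys}
Andersson et al.~\cite{AHNR} sort $n$ words on a CRCW PRAM in $\Oh{\log n}$ time with $\Oh{n\log\log n}$ work, for every word length. By Theorem~\ref{thm:write}, a CREW PRAM achieves the same expected work in $\Oh{\log^2n}$ expected time, using the space of their algorithm plus $\Oh{n}$.

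\paragraph{Operations on Two Sets}
Let two sets of words be given as unsorted arrays of total length $n$. We tag each element with its set and semisort. Each run has length one or two and shows which sets contain its key. One compaction then gives the union, the intersection, the difference or the symmetric difference, with $\Oh{n}$ expected work in $\Oh{\log n}$ expected time.

\paragraph{Random Permutations}
We give each of $n$ records an independent uniform key in $[n]$ and sort by Theorem~\ref{thm:sort}. Then we cut the array into pieces of length $\lceil\log n\rceil$. One PE per piece shuffles, sequentially and uniformly, every run of equal keys that starts in its piece. By symmetry, the resulting permutation is uniform. Whp no run is longer than $\lceil\log n\rceil$, so whp this takes $\Oh{n}$ work and $\Oh{\log n}$ time.

\end{document}
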